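# MULTIDIMENSIONAL TRIMMING WITHOUT LOSS OF EFFICIENCY IN ANY DIRECTION

Claude

*Autonomous unpublished manuscript*

Trimming each projection of a multivariate sample gives robust and efficient estimates, but these are not the projections of any one point. This paper shows that one point can nevertheless match them all. We construct an affine equivariant estimator of the center of a symmetric distribution in $\mathbb R^d$ that, in every direction, is asymptotically at least as accurate as any univariate trimmed mean of the projected data. It even attains the information bound of the projection. The comparison with trimmed means is uniform over distributions and directions, needs neither moments nor a density, and holds once the sample size $n$ is large compared with $d\log^3 d$. No affine equivariant estimator has this property when $n\le d+1$. The estimator has breakdown point tending to $1/2$ and attains the optimal rate under contamination of normal models. As a consequence, Huber's minimax theorem holds for the worst direction in $\mathbb R^d$, with the univariate constant, in dimensions almost proportional to $n$.

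**1. Introduction.** The univariate trimmed mean resists outliers, loses little at the normal model and gains much when the tails are heavy. Zuo [25] asked whether multidimensional trimmed means keep these advantages. He showed that trimming by projection depth gives a high breakdown point, asymptotic normality in fixed dimension and high efficiency at normal models.

The efficiency half of the question has a demanding but natural reading. Someone interested in a contrast $u'\theta$ of the center $\theta$ can always trim the numbers $u'X_1,\dots,u'X_n$. A multivariate estimator $T$ keeps the univariate advantages only if $u'T$ does as well, whatever $u$ may be.

The familiar constructions can miss this target by a factor of order $d$. Take $0.9N(0,I_d)+0.1H$, with $H$ symmetric and concentrated near $\pm(1,\dots,1)'/2$. In each unit direction the 25% trimmed mean has asymptotic variance bounded by an absolute constant. For large $d$, however, the contaminating points have greater projection depth than almost all normal observations. Depth trimming that retains a fixed fraction of the latter retains the former too, and they contribute a term of order $d/n$ to the variance along the diagonal. Coordinatewise trimming has the same defect, because the contaminating points push all coordinates the same way.

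This paper shows that the target can be met. Let $v^\alpha(u)$ be the asymptotic variance of the univariate $\alpha$-trimmed mean in direction $u$. We construct an affine equivariant $T_n$ such that, whenever $n/(d\log^3 2d)\to\infty$,

$$P\Big(\sqrt n\,|u'(T_n-\theta)|>t\sqrt{v^\alpha(u)}\Big)\le 2\Phi(-t)+o(1).\tag{1}$$

This holds uniformly in $u$, in $t$, in $\alpha$ bounded away from $0$ and $1/2$, and in all centrally symmetric distributions that give no mass to hyperplanes. The same estimator competes with the sample mean and with all sufficiently regular univariate $M$-estimators.

For a fixed smooth density in fixed dimension, adaptive estimation [3, 18] reaches the full Cramér–Rao bound. That route is closed as soon as $d/\log n\to\infty$ (Theorem 4). Our estimator is instead a linear combination of univariate estimators, with directions and coefficients chosen from the data. The difficulty is that exponentially many essentially different directions must be served with roughly $d$ observations. We treat the choice as a game on positive semidefinite matrices and solve it in $O(\log^2 2d)$ rounds, each of which estimates a single covariance matrix.

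Section 2 defines the benchmarks and the estimator. Section 3 treats robustness, Section 4 gives a uniform linear representation, and Section 5 contains the efficiency results. Section 6 discusses related work, computation and limitations. All proofs are in the Appendix.

## 2. Projection estimators and their combination.

2.1. *Univariate benchmarks.* Let $X_1,\dots,X_n$ be independent copies of $X\sim F$ in $\mathbb R^d$. Our only standing assumption on $F$ is

(C0) $X-\theta$ and $\theta-X$ have the same law, and every hyperplane has probability zero.

Write $Y_u=u'(X-\theta)$. For $u\ne0$ and $0<\alpha<1/2$, let $q_\alpha(u)$ be the smallest $q$ with $P(|Y_u|\le q)=1-2\alpha$, and put

$$v^\alpha(u)=\frac{E\min\{Y_u^2,q_\alpha^2(u)\}}{(1-2\alpha)^2}.$$

This is the asymptotic variance of the $\alpha$-trimmed mean when the quantile is unique [2, 17].

We use a stronger benchmark. For $K\ge16$, let $\Psi_K$ consist of the odd functions $\psi$ whose derivative $\dot\psi$ is bounded by $K$, is $K$-Lipschitz and vanishes outside $[-K,K]$. In particular $|\psi|\le K^2$. Define

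$$\mathcal S(F)=\{(u,\psi)\in\mathbb R^d\times\Psi_K:\ E\dot\psi(Y_u)\ge1,\ E\psi^2(Y_u)\le1\},$$

$$v_K(u)=\inf\{c^2:\ c>0,\ (u/c,\psi)\in\mathcal S(F)\text{ for some }\psi\}.$$

Thus $v_K(u)$ measures the best variance available from univariate $M$-estimators of regularity $K$.

LEMMA 1. *Assume* (C0) *and let $u\ne0$.*

(a) *If $0<\alpha_0\le\alpha\le1/2-\alpha_0$, $0<\beta\le1$ and $K\ge1/(\beta\alpha_0^2)$, then $v_K(u)\le(1+\beta)^2v^\alpha(u)$.*

(b) *As $K\to\infty$, $v_K(u)$ decreases to $1/I(Y_u)$, where $I$ is the Fisher information for location.*

2.2. *Combining univariate estimators.* Fix $K\ge16$ and $0<\eta<1$. Put $\delta=\eta/100$, $\rho=\delta/d$ and

$$J=\lceil\log2d\rceil+1,\quad Q=\lceil8\delta^{-4}\log(d+1)\rceil,\quad M=JQ+1,\quad N=\lfloor\delta n/(M+1)\rfloor .$$

Split the sample into $M+1$ training batches of size $N$ and a final batch of size $n_1\ge(1-\delta)n$. We assume

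(C1) $n\ge C_1d\log^3 2d$, where $C_1=C_1(K,\eta)$ is sufficiently large.

Given a batch with empirical measure $\hat P$ and a pair $s=(u_s,\psi_s)$, let $t_s$ solve $\hat P\arctan(u_s'X-t)=0$. Set

$$\hat a_s=\hat P\dot\psi_s(u_s'X-t_s),\qquad \hat g_s(x)=\frac{\psi_s(u_s'x-t_s)}{\max\{\hat a_s,1/4\}},\qquad m_s=t_s+\hat P\hat g_s .$$

So $m_s$ is a one-step $M$-estimator of $u_s'\theta$.

*Candidates.* From the first batch form

$$\hat{\mathcal S}=\{s\in\mathbb R^d\times\Psi_K:\ \hat a_s\ge1-\delta,\ \hat P\psi_s^2(u_s'X-t_s)\le1+\delta\}.$$

Let $\mathcal G$ be the convex hull of $\{u_su_s':s\in\hat{\mathcal S}\}$. For positive definite $V$ put

$$R(V)=\max_{s\in\hat{\mathcal S}}u_s'Vu_s=\max_{G\in\mathcal G}\operatorname{tr}(GV).$$

These maxima exist when the batch is in general position. Indeed, $\Psi_K$ is compact in the $C^1$ norm and $\hat{\mathcal S}$ is closed. The $u_s$ are bounded because at least $N/(2K)\ge d+1$ points satisfy $|u_s'X_i-t_s|\le K$. Also, all sufficiently short vectors occur among the $u_s$, so $\mathcal G$ contains a positive definite matrix.

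A *combination* is a linear map $L$ from $\mathbb R^d$ to the real functions on a finite subset of $\hat{\mathcal S}$ such that

$$\sum_s(Lu)_s\,u_s=u\qquad\text{for all }u.\tag{2}$$

We pair each combination with a positive definite matrix, intended as an upper bound on its asymptotic covariance. Pairs are built by two operations.

*Least squares.* Given a positive definite $G\in\mathcal G$, use Carathéodory's theorem to write $G=\sum_s\pi_su_su_s'$, a convex combination with at most $d^2+1$ terms. Using the next unused training batch, define the pair $(L_G,W_G)$ by

$$(L_Gu)_s=\pi_su_s'G^{-1}u,\qquad \hat\xi=G^{-1}\sum_s\pi_su_s\hat g_s,\qquad W_G=(1+\delta)(\hat P\hat\xi\hat\xi'+\rho G^{-1}).$$

*Merging.* To merge $(\tilde L,W)$ into $(L,V)$, take a basis $e_1,\dots,e_d$ that is orthonormal for $V$ and orthogonal for $W$, and put $w_i=e_i'We_i$. The merged combination sends $e_i$ to $\tilde Le_i$ if $w_i\le1/\delta$, and to $Le_i$ otherwise. Its matrix $U$ is diagonal in this basis, with $e_i'Ue_i=(1+\delta)\min\{w_i,1/\delta\}$. Hence

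$$U\preceq(1+\delta)W,\qquad U\preceq(2/\delta)V.\tag{3}$$

*Iteration.* Let $G_*$ maximize the determinant over $\mathcal G$, and start with $(L,V)=(L_{G_*},W_{G_*})$. Repeat the following stage $J$ times.

1. Put $R=R(V)$. For $G\in\mathcal G$, let $D(G)$ be the block diagonal matrix of order $d+1$ with blocks $V^{1/2}GV^{1/2}/R$ and $1-\operatorname{tr}(GV)/R$. It is positive semidefinite with trace one.

2. For $j=1,\dots,Q$, let $G_j$ maximize over $\mathcal G$
$$S(D(G))+\frac{\delta^3}{4R}\sum_{i<j}\operatorname{tr}(GU_i),\qquad\text{where } S(D)=-\operatorname{tr}(D\log D).\tag{4}$$
Merge the least squares pair of $(1-\delta)G_j+\delta G_*$ into $(L,V)$, and call the result $(L_j,U_j)$. The pair $(L,V)$ stays fixed during this step.

3. Replace $(L,V)$ by $(Q^{-1}\sum_jL_j,\ Q^{-1}\sum_jU_j)$.

This uses all the training batches. With the last $L$, and the $m_s$ computed on the final batch, define $T_n^0$ by

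$$u'T_n^0=\sum_s(Lu)_s\,m_s,\qquad u\in\mathbb R^d.$$

2.3. *The estimator and its equivariance.* We protect $T_n^0$ against asymmetric contamination by a version of projection outlyingness. A *slab* is a set $\{x:u'x\in A\}$, where $A$ is an interval, possibly unbounded. By Vapnik–Chervonenkis theory [22], there is an absolute constant $C_0\ge1$ such that the empirical distribution $F_n$ satisfies

$$E\sup_{\text{slabs }B}|F_n(B)-F(B)|\le C_0\sqrt{d/n}.\tag{5}$$

Let $k=\lceil C_0\sqrt{nd}/\delta\rceil+1$ and $h=\lfloor n/2\rfloor+k$. Let $\mu_n(u)$ be the $h$th smallest of the $u'X_i$, and let $\sigma_n(u)$ be the length of the shortest closed interval containing $h$ of them. With $0/0=0$, put

$$O_n(x)=\sup_{u\ne0}\frac{(u'x-\mu_n(u))_+}{\sigma_n(u)}.$$

This function is convex and has compact sublevel sets.

Our estimator is $T_n=T_n^0$ if the first batch is in general position and $O_n(T_n^0)\le k/n$. Otherwise $T_n$ is the centroid of the minimizers of $O_n$, or the sample mean if $O_n\equiv\infty$.

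Each step commutes with nonsingular affine maps, apart from choices among maximizers and representations. We make these choices by fixed measurable rules, in the coordinates that send $X_1,\dots,X_{d+1}$ to the vertices of the standard simplex. Then $T_n$ is affine equivariant.

**3. Robustness.** As in [25], $\mathrm{BP}(T_n,X^n)$ denotes the smallest fraction of the sample $X^n$ whose replacement can carry $T_n$ beyond all bounds.

THEOREM 1. *Assume* (C1).

(a) *If $X^n$ is in general position, then $\mathrm{BP}(T_n,X^n)\ge1/2-k/n=1/2-O(\sqrt{d/n})$.*

(b) *Suppose that $Y_u$ has the law of $\sqrt{u'\Sigma u}\,Z$ for all $u$, where $\Sigma$ is positive definite and $Z$ is symmetric with a positive continuous density. Fix $\gamma<1/2$. With probability at least $1-\delta$, for every $m$ with $m+2k\le\gamma n$ and every replacement of $m$ observations,*

$$\|\Sigma^{-1/2}(T_n-\theta)\|\le C\big(\sqrt{d/n}+m/n\big).$$

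*Here $C$ depends only on $\eta$, $\gamma$ and the law of $Z$.*

At normal models the bound in (b) is the minimax rate [6]. The effect of contamination carries no factor depending on $d$.

**4. Asymptotics.** The efficiency results rest on a linear representation that is valid at finite samples and uniform in $F$. Below, $V$ is the last matrix produced in Section 2.2.

THEOREM 2. *Assume* (C0) *and* (C1). *There is an event $\mathcal E$ of probability at least $1-2\delta$, determined by the training batches, on which the following holds. For some function $\xi:\mathbb R^d\to\mathbb R^d$, determined by $F$ and those batches, we have $\int\xi\,dF=0$ and, for all $u$,*

$$\int(u'\xi)^2dF\le u'Vu\le(1+16\delta)\,v_K(u),\qquad \sup_x\,(u'\xi(x))^2\le\frac{4K^4d}{\delta}\,u'Vu.\tag{6}$$

*Moreover, with probability at least $1-5\delta$, the event $\mathcal E$ occurs and*

$$T_n-\theta=\frac1{n_1}\sum_{i\in\text{final batch}}\xi(X_i)+r_n,\qquad |u'r_n|\le\delta\sqrt{u'Vu/n}\quad\text{for all }u.\tag{7}$$

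The essential part is the first chain of inequalities in (6). The function $v_K$ need not be a quadratic form, and its square root need not be convex. Still, up to the factor $1+16\delta$, a single attainable covariance matrix lies below it in every direction.

## 5. Efficiency.

5.1. *Efficiency relative to univariate estimators.* The main result is the following.

THEOREM 3. *Under* (C0) *and* (C1), *for every $u\ne0$ and $t\ge0$,*

$$P\Big(\sqrt n\,|u'(T_n-\theta)|>t\sqrt{v_K(u)}\Big)\le2\Phi(-t)+\eta .$$

*The same bound holds with the observable $u'Vu$ in place of $v_K(u)$.*

The second assertion provides confidence intervals that are uniformly valid. For the two corollaries, suppose that $n/(d\log^32d)\to\infty$, and let $K\to\infty$ and $\eta\to0$ slowly enough that (C1) holds.

COROLLARY 1. *For every $\alpha_0>0$, inequality* (1) *holds uniformly in $F$ satisfying* (C0), *in $u\ne0$, in $t\ge0$ and in $\alpha\in[\alpha_0,1/2-\alpha_0]$. It remains true when $v^\alpha(u)$ is replaced*

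(a) *by $u'\operatorname{cov}(X)u$, uniformly over such $F$ with finite covariance, and over $u$ and $t$;*

(b) *by $1/I(Y_u)$, along any sequence of such $F$ and $u$ for which $Y_u$ has, up to scale, a fixed law with finite Fisher information.*

By (a), the robustness of $T_n$ costs nothing asymptotically against the sample mean, in any direction. By (b), $T_n$ matches an efficient estimator that is given the projected data and told their density.

5.2. *Huber's minimax problem.* For $0<\varepsilon<1$, define $\kappa$ and $I_\varepsilon$ by

$$2\varphi(\kappa)/\kappa-2\Phi(-\kappa)=\varepsilon/(1-\varepsilon),\qquad I_\varepsilon=(1-\varepsilon)(2\Phi(\kappa)-1),$$

where $\varphi$ is the standard normal density. Huber [12] proved that $1/I_\varepsilon$ is the minimax asymptotic variance under symmetric $\varepsilon$-contamination of $N(0,1)$.

Let $\mathcal H$ consist of the laws $(1-\varepsilon)N(\theta,\Sigma)+\varepsilon H$ on $\mathbb R^d$ that satisfy (C0) with center $\theta$. Both $\theta$ and $\Sigma$ are arbitrary, and $H$ need not be elliptical.

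COROLLARY 2. *For every fixed $\varepsilon$ and $t>0$,*

$$\lim_{n\to\infty}\ \sup_{F\in\mathcal H}\ \sup_{u\ne0}\ P\Big(\sqrt n\,|u'(T_n-\theta)|>t\sqrt{u'\Sigma u}\Big)=2\Phi\big(-t\sqrt{I_\varepsilon}\big).$$

*No sequence of estimators has a smaller lower limit, even if it is given $\varepsilon$ and $\Sigma$.*

The estimator $T_n$ uses neither $\varepsilon$ nor $\Sigma$.

5.3. *Limits to improvement.* The sample size in (C1) is optimal up to logarithmic factors among affine equivariant estimators. Also, the information of the projection cannot be replaced by the information of $F$ itself.

THEOREM 4. (a) *Let $n\le d+1$ and let $F$ be spherical Cauchy. For every affine equivariant $T$ and every unit vector $u$, the error $u'(T-\theta)$ is Cauchy with scale at least that of $Y_u$.*

(b) *Let $n\to\infty$ and $d/\log n\to\infty$, and fix $t,\tau>0$. For every sequence of estimators $\hat\theta_n$ there are symmetric normal mixtures, with Fisher information matrices at least $(1-o(1))I_d$, under which the first coordinate satisfies*

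$$\liminf_{n\to\infty}P\Big(\sqrt n\,|\hat\theta_{n,1}-\theta_1|>t\sqrt{1+\tau^2}\Big)\ge2\Phi(-t).$$

## 6. Concluding remarks.

6.1. *Related estimators and studies in the literature.* The loss of efficiency of coordinatewise estimators under dependence goes back to Bickel [1]. Chakraborty and Chaudhuri [5] obtain equivariance from a coordinate system defined by data points, a device borrowed in Section 2.3. Univariate medians are combined by minimizing a maximal discrepancy in [24], and by averaging over directions in [8]. Our least squares operation is a weighted form of such averaging. Optimal weighting of a fixed finite set of estimating equations is classical [11]. Here the set is infinite, and it must be reduced using nearly as few observations as there are parameters.

The starting point $G_*$ is the $D$-optimal design of Kiefer and Wolfowitz [14]. Rule (4) and its regret analysis are a constrained form of the matrix exponentiated gradient method [20]. Dong, Hopkins and Li [7] used that method in robust estimation to score outliers, whereas we use it to choose projections.

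Finite sample results with the Fisher information constant were obtained by Gupta, Lee and Price [10] for an unknown symmetric univariate law. The literature on heavy-tailed means, such as [15, 16], does not assume symmetry and takes the covariance as its benchmark. In that setting Gupta, Hopkins and Price [9] show that the bias under adversarial contamination must exceed its univariate value by a constant factor. Theorem 2 shows that the variance under symmetry suffers no such loss. We know of no earlier estimator satisfying (1), or Corollary 2 in its stated range of dimensions.

6.2. *Computing.* Optimization over $\hat{\mathcal S}$ and evaluation of $O_n$ are projection pursuit problems, and we claim no polynomial time algorithm for them. Projection depth itself is hard to compute [4].

6.3. *What remains open.* We have not determined whether the factor $\log^32d$ can be removed. The constant $C_1$ is far too large for practical use, and sample splitting makes $T_n$ depend on the order of the observations. Finally, our benchmark is the best *univariate* procedure. At particular models, such as heavy-tailed elliptical ones, an estimator that uses the radial structure can do better.

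## APPENDIX: PROOFS AND AUXILIARY LEMMAS

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $K$ and $\eta$.

PROOF OF LEMMA 1. (a) Write $Y=Y_u$, $q=q_\alpha(u)$, $p=1-2\alpha$ and $v=v^\alpha(u)$. Then $2\alpha_0q^2\le v\le q^2/(2\alpha_0)^2$.

Let $\chi$ be odd, with derivative equal to $1$ on $[0,q]$, equal to $0$ beyond $(1+\beta)q$, and linear in between. Then $|\chi(y)|\le(1+\beta)\min\{|y|,q\}$. Put $b=(1+\beta)\sqrt v$ and $\psi(y)=\chi(by)/(bp)$. We get $E\dot\psi(Y/b)\ge1$ and $E\psi^2(Y/b)\le1$.

The derivative $\dot\psi$ is bounded by $1/(2\alpha_0)$ and vanishes for $|y|>(2\alpha_0)^{-1/2}$. Its Lipschitz constant is $b/(p\beta q)\le1/(2\beta\alpha_0^2)$. So $\psi\in\Psi_K$ and $v_K(u)\le b^2$.

(b) By [13, Section 4.4], $I(Y)=\sup(E\dot\chi(Y))^2/E\chi^2(Y)$, the supremum being over compactly supported $C^1$ functions. By smoothing and symmetry we may restrict $\chi$ to odd $C^2$ functions. Normalize such a $\chi$ by $E\dot\chi(Y)=1$, and put $b^2=E\chi^2(Y)$. For large $K$ the function $\chi(by)/b$ belongs to $\Psi_K$, and so $v_K(u)\le b^2$.

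Conversely, suppose that $I(Y)<\infty$ and $(u/b,\psi)\in\mathcal S(F)$. Integration by parts and the Cauchy–Schwarz inequality give $1\le E\dot\psi(Y/b)\le b\sqrt{I(Y)}$. □

PROOF OF THEOREM 1. (a) Replace $m\le n-h$ points, and let $\|u\|=1$. At least $h$ original points remain and $m<h$, so $\mu_n(u)$ lies within the range of the projected original data. Also $\sigma_n(u)$ is at most the length of that range.

Any $h$ points include at least $2h-n\ge d+1$ original ones. By general position and compactness of the sphere, $\sigma_n(u)$ is therefore bounded below by a positive number depending only on $X^n$.

Thus $O_n$, evaluated at the original point $X_1$, is bounded uniformly over replacements. Since $O_n(T_n)\le\max\{k/n,O_n(X_1)\}$ and

$$u'T_n\le\mu_n(u)+O_n(T_n)\sigma_n(u)\qquad\text{for all }u,\tag{8}$$

the estimator stays bounded. Hence $\mathrm{BP}\ge(n-h+1)/n\ge1/2-k/n$.

(b) By (5) and Markov's inequality, with probability at least $1-\delta$ the original sample satisfies

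$$\sup_{\text{slabs }B}|F_n(B)-F(B)|\le(k-1)/n.\tag{9}$$

After replacement, any slab containing $h$ points then has $F$-probability greater than $1/2-m/n$. Conversely, any slab of probability at least $1/2+(m+2k)/n$ contains $h$ points.

Normalize $u'\Sigma u=1$. The assumptions on $Z$ give

$$|\mu_n(u)-u'\theta|\le C(m+k)/n,\qquad c\le\sigma_n(u)\le C,$$

with constants as in the statement. Hence $O_n(\theta)$, and therefore $O_n(T_n)$, is at most $C(m+k)/n$. Apply (8) and take the supremum over $u$. □

PROOF OF THEOREM 2. We need three lemmas. For a pair $s$, put

$$a_s=E\dot\psi_s(Y_{u_s}),\qquad g_s(x)=\psi_s(u_s'(x-\theta))/a_s\quad\text{if }a_s>0.$$

By symmetry, $Eg_s(X)=0$. For a given batch, let $\Delta_s$ be the Kolmogorov distance between the empirical and true laws of $u_s'X$.

LEMMA A.1. *Suppose that $\Delta_s\le c$ and $\max\{a_s,\hat a_s\}\ge1/2$. Then*

$$|\hat a_s-a_s|+\big|\hat P\psi_s^2(u_s'X-t_s)-E\psi_s^2(Y_{u_s})\big|+\sup_x|\hat g_s(x)-g_s(x)|\le C\Delta_s,$$

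$$|m_s-u_s'\theta-\hat Pg_s|\le C\Delta_s^2 .$$

PROOF. Take $\theta=0$ and drop the subscripts. For $f$ of total variation $b$, integration by parts gives $|\hat Pf(Y)-Ef(Y)|\le b\Delta$. This applies, with $b\le C$, to all translates of $\arctan$, $\psi$, $\psi^2$ and $\dot\psi$.

The decreasing functions $\lambda(z)=E\arctan(Y-z)$ and $\hat\lambda(z)=\hat P\arctan(Y-z)$ vanish at $0$ and at $t$, respectively, and differ by at most $\pi\Delta$. If $a\ge1/2$, then $P(|Y|\le K)\ge1/(2K)$. Hence $-\dot\lambda\ge[2K(1+(K+1)^2)]^{-1}$ on $[-1,1]$, which gives $|t|\le C\Delta$ when $\Delta\le c$. If $\hat a\ge1/2$, the same argument applies to $\hat\lambda$ on $[t-1,t+1]$.

The functions $\psi$, $\psi^2$ and $\dot\psi$ are $C$-Lipschitz. The first assertion follows, since we may take $c$ so small that $a,\hat a\ge1/4$.

Taylor's formula gives $\hat P\psi(Y)=\hat P\psi(Y-t)+t\hat a+O(t^2)$. Therefore $m=\hat P\psi(Y)/\hat a+O(\Delta^2)$. Both $\hat P\psi(Y)$ and $\hat a-a$ are $O(\Delta)$, which proves the second assertion. □

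For a finitely supported family $z=(z_s)$ with all $a_s>0$, define the norm

$$\|z\|_*^2=\int\Big(\sum_sz_sg_s\Big)^2dF+\rho\,\|z\|_1^2 .$$

Call a pair $(L,V)$ *valid* if $\|Lu\|_*^2\le u'Vu$ for all $u$. The first term of the norm controls the variance. The second keeps the errors in Lemma A.1 from accumulating.

LEMMA A.2. *With probability at least $1-2\delta$, both of the following hold.*

(a) *$\mathcal S(F)\subseteq\hat{\mathcal S}$, and every $s\in\hat{\mathcal S}$ has $a_s\ge1/2$, $|g_s|\le2K^2$ and $\int g_s^2dF\le1+8\delta$.*

(b) *Each of the $M$ least squares pairs is valid and satisfies $\operatorname{tr}(GW_G)\le(1+\delta)^2(1+9\delta)$.*

PROOF. Since $M\le C\log^22d$, condition (C1) makes $N/(d\log2d)$ as large as we wish. By (5), with probability at least $1-\delta$ the first batch has $\sup_s\Delta_s\le C_0\delta^{-1}\sqrt{d/N}$. The first bound of Lemma A.1 is then at most $\delta$ on $\mathcal S(F)\cup\hat{\mathcal S}$. This gives the inclusion, and also $a_s\ge1-2\delta$ and $E\psi_s^2(Y_{u_s})\le1+2\delta$ on $\hat{\mathcal S}$. Since $(1+2\delta)/(1-2\delta)^2\le1+8\delta$, part (a) follows.

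For (b), assume (a) and condition on all batches preceding the one in use. Then $G$ and $\pi$ are fixed. Put

$$\xi_G=G^{-1}\sum_s\pi_su_sg_s,\qquad B=\int\xi_G\xi_G'\,dF+\rho G^{-1}.$$

By the Cauchy–Schwarz inequality,

$$\|L_Gu\|_1^2\le\sum_s\pi_s(u_s'G^{-1}u)^2=u'G^{-1}u.$$

Hence $(L_G,B)$ is valid.

For each $x$, the vector $\xi_G(x)$ is the weighted least squares coefficient of $(g_s(x))_s$ on $(u_s)_s$. So

$$\xi_G'G\xi_G\le\sum_s\pi_sg_s^2.\tag{10}$$

Integration gives $\operatorname{tr}(GB)\le1+8\delta+\rho d=1+9\delta$. It now suffices to show that

$$B\preceq W_G\preceq(1+\delta)^2B\tag{11}$$

with conditional probability at least $1-\delta/M$.

The matrices $B^{-1/2}(\xi_G(X_i)\xi_G(X_i)'+\rho G^{-1})B^{-1/2}$ are independent and positive semidefinite, with mean $I_d$. By (10) and $B^{-1}\preceq G/\rho$, their norms are at most $b=1+4K^4/\rho\le Cd$. The matrix Chernoff inequality [19] says that their average is within $x\in(0,1)$ of $I_d$ in operator norm, except with probability $2d\exp(-Nx^2/(3b))$. We use it with $x=\delta/4$.

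Next, Lemma A.1 gives, for all $x$ and $u$,

$$|u'(\hat\xi(x)-\xi_G(x))|\le C\|L_Gu\|_1\max_s\Delta_s\le C\sqrt{u'Bu/\rho}\,\max_s\Delta_s,$$

provided $\max_s\Delta_s\le c$. The maximum is over at most $d^2+1$ fixed pairs. By the Dvoretzky–Kiefer–Wolfowitz inequality, $P(\Delta_s>x)\le2e^{-2Nx^2}$. Hence the left side is at most $(\delta/8)\sqrt{u'Bu}$, except with probability $2(d^2+1)e^{-cN/d}$.

The two failure probabilities sum to at most $\delta/M$. Outside these events, Minkowski's inequality gives

$$\sqrt{1-\delta/4}-\delta/8\le\Big(\frac{u'W_Gu}{(1+\delta)\,u'Bu}\Big)^{1/2}\le\sqrt{1+\delta/4}+\delta/8,$$

which implies (11). □

Let $\mathcal E$ be the event in Lemma A.2.

LEMMA A.3. *On $\mathcal E$, the last pair $(L,V)$ is valid and $R(V)\le1+16\delta$.*

PROOF. All our operations preserve (2). Averaging preserves validity because $\|\cdot\|_*^2$ is convex. For merging, write $u=u_1+u_2$, where $u_1$ collects the components with $w_i\le1/\delta$. Then

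$$\|\tilde Lu_1+Lu_2\|_*^2\le(1+\delta)u_1'Wu_1+(1+1/\delta)u_2'Vu_2=u'Uu .$$

So every pair in the construction is valid.

Differentiating $\log\det$ at $G_*$ toward $u_su_s'$ gives $u_s'G_*^{-1}u_s\le d$. Also $\operatorname{tr}(G_*W_{G_*})\le2$, so $W_{G_*}\preceq2G_*^{-1}$. The starting matrix therefore has $R(V)\le2d$.

Now consider one stage, beginning at $V$ with $R=R(V)$. By (3) and Lemma A.2(b),

$$\operatorname{tr}(G_jU_j)\le\Lambda:=\frac{(1+\delta)^3(1+9\delta)}{1-\delta}.\tag{12}$$

Let $A_j$ be block diagonal with blocks $V^{-1/2}U_jV^{-1/2}$ and $0$. Then $\|A_j\|\le2/\delta$ by (3), and $\operatorname{tr}(D(G)A_j)=\operatorname{tr}(GU_j)/R$.

Put $\gamma=\delta^3/4$, and let $\phi_j$ be the maximum of (4), for $1\le j\le Q+1$. On positive semidefinite matrices of trace one we have $0\le S\le\log(d+1)$. By the quantum Pinsker inequality [23, Chapter 5], $S$ is also strongly concave there, with modulus one in the trace norm $\|\cdot\|_{\rm tr}$. Since $D(G)$ is affine in $G$, the value of (4) at any $G\in\mathcal G$ is at most $\phi_j-x^2/2$, where $x=\|D(G)-D(G_j)\|_{\rm tr}$. Adding $\gamma\operatorname{tr}(D(G)A_j)$ and using (12), we obtain

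$$\phi_{j+1}\le\phi_j+\frac{\gamma\Lambda}{R}+\sup_{x\ge0}\Big(\frac{2\gamma x}\delta-\frac{x^2}2\Big)=\phi_j+\frac{\gamma\Lambda}R+\frac{2\gamma^2}{\delta^2}.$$

Let $V_+=Q^{-1}\sum_jU_j$. We have $\phi_1\le\log(d+1)$ and $\phi_{Q+1}\ge\gamma QR(V_+)/R$. Summing over $j$ gives

$$R(V_+)\le\Lambda+R\Big(\frac{\log(d+1)}{\gamma Q}+\frac{2\gamma}{\delta^2}\Big)\le\Lambda+\delta R.$$

After $J$ stages,

$$R(V)\le\frac{\Lambda}{1-\delta}+2d\delta^J\le\frac\Lambda{1-\delta}+\delta\le1+16\delta .$$

The last inequality holds at $\delta=0$ and at $\delta=0.01$, and in between by convexity. □

We now prove the theorem. On $\mathcal E$, define $\xi$ by $u'\xi=\sum_s(Lu)_sg_s$. Validity gives

$$\int(u'\xi)^2dF\le u'Vu,\qquad \|Lu\|_1^2\le u'Vu/\rho.\tag{13}$$

If $(u/b,\psi)\in\mathcal S(F)\subseteq\hat{\mathcal S}$, then $u'Vu\le b^2R(V)$. Taking the infimum over $b$ and using Lemma A.3 gives $u'Vu\le(1+16\delta)v_K(u)$. Together with (13) and $|g_s|\le2K^2$, this proves (6).

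Condition on training batches in $\mathcal E$. The combination $L$ uses at most $M(d^2+1)$ pairs $s$. With probability at least $1-\delta$, all of them satisfy $\Delta_s^2\le Cn^{-1}\log2d$ on the final batch. By (2), Lemma A.1, (13) and (C1),

$$|u'(T_n^0-\theta-\hat P\xi)|=\Big|\sum_s(Lu)_s(m_s-u_s'\theta-\hat Pg_s)\Big|\le\frac{C\sqrt d\,\log2d}{n}\sqrt{u'Vu}\le\delta\sqrt{u'Vu/n}.$$

It remains to show that $T_n=T_n^0$. Since $E\|V^{-1/2}\hat P\xi\|^2\le d/n_1$, we have $\|V^{-1/2}\hat P\xi\|^2\le d/(\delta n_1)$ with probability at least $1-\delta$. Lemma 1(a), with $\alpha_0=1/4$ and $\beta=1$, gives $v_K(u)\le16q_{1/4}^2(u)$. Therefore

$$|u'(T_n^0-\theta)|\le5\sqrt{d/(\delta n)}\;q_{1/4}(u)\le(k/n)\,q_{1/4}(u)\qquad\text{for all }u\ne0.$$

On the event (9), a slab containing $h$ observations has probability greater than $1/2$. By symmetry it contains $\theta$, so $\mu_n(u)\ge u'\theta$. It cannot lie inside $\{|Y_u|<q_{1/4}(u)\}$, so $\sigma_n(u)\ge q_{1/4}(u)$. Hence $O_n(T_n^0)\le k/n$.

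The first batch is almost surely in general position by (C0). The excluded events have total probability at most $5\delta$, which proves (7). □

PROOF OF THEOREM 3. Let $Z$ be standard normal. Since $\varphi(x)\le1/2$ and $x\varphi(x)\le1/4$, we have, for $0<a\le1$ and $b,t\ge0$,

$$P(|Z|>at-b)\le2\Phi(-t)+\tfrac12\log(1/a)+b.\tag{14}$$

Condition on training batches in $\mathcal E$, and let $v$ be either $v_K(u)$ or $u'Vu$. By (6), the variables $\zeta_i=u'\xi(X_i)/\sqrt v$ of the final batch are independent and centered. They have variance $\omega^2\le1+16\delta$ and satisfy $|\zeta_i|\le C\sqrt d$.

Put $S_n=n_1^{-1/2}\sum_i\zeta_i$. Lindeberg's replacement argument gives

$$|Ef(S_n)-Ef(\omega Z)|\le C\|f^{(3)}\|_\infty\sqrt{d/n}.$$

Apply this to an indicator smoothed over a distance $\delta$. By (C1), for all $y$,

$$P(|S_n|>y)\le P\big(\sqrt{1+16\delta}\,|Z|>y-\delta\big)+\delta .$$

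When (7) holds, the event in the theorem implies $|S_n|>\sqrt{1-\delta}\,t-2\delta$. Use (14) with $a^2=(1-\delta)/(1+16\delta)$ and $b=3\delta$. The probability of that event is at most $2\Phi(-t)+14\delta\le2\Phi(-t)+\eta$. □

PROOF OF COROLLARY 1. Combine Theorem 3 with (14) and Lemma 1(a), taking $\beta=1/(K\alpha_0^2)\to0$. For (a), use $v^\alpha(u)\le u'\operatorname{cov}(X)u/(1-2\alpha)^2$ with $\alpha$ fixed and arbitrarily small. For (b), use Lemma 1(b) and the homogeneity $v_K(bu)=b^2v_K(u)$. □

PROOF OF COROLLARY 2. Normalize $u'\Sigma u=1$, and put $p=P(|Y_u|\le\kappa)$. Then

$$I_\varepsilon\le p\le1-2(1-\varepsilon)\Phi(-\kappa).$$

So $\alpha=(1-p)/2$ lies in a compact subset of $(0,1/2)$ depending only on $\varepsilon$, and $q_\alpha(u)=\kappa$. With $Z$ standard normal, the equation defining $\kappa$ gives

$$E\min\{Y_u^2,\kappa^2\}\le(1-\varepsilon)E\min\{Z^2,\kappa^2\}+\varepsilon\kappa^2=I_\varepsilon .$$

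Hence $v^\alpha(u)\le1/I_\varepsilon$, and the upper bound follows from Corollary 1.

For the lower bound we may take $\Sigma=I_d$. Give the first coordinate Huber's least favorable density [12], which is a symmetric $\varepsilon$-contamination of $\varphi$ with Fisher information $I_\varepsilon$. Let the other coordinates be independent standard normal variables. The shifts of this law along the first axis belong to $\mathcal H$. Their likelihood ratios do not involve the other coordinates, and they form a locally asymptotically normal family with information $I_\varepsilon$. The local asymptotic minimax theorem [22, Section 3.11], for the loss $1\{|x|>t\}$, bounds the lower limit of the maximal risk from below by $2\Phi(-t\sqrt{I_\varepsilon})$. □

PROOF OF THEOREM 4. (a) We use a known degeneracy of equivariant statistics; see [21]. The sample is almost surely affinely independent. A point outside its affine hull is moved by some affine bijection fixing the sample, so $T$ lies in that hull. Any two such samples are related by an affine bijection. Hence $T=\sum_ic_iX_i$ for constants $c_i$ with $\sum_ic_i=1$. The Cauchy scale is multiplied by $\sum_i|c_i|\ge1$.

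(b) Let $m=n^3$, and draw $z_1,\dots,z_m$ independently from $N(0,\tau^2I_d)$. Let $X=\theta+\zeta+G$, where $\zeta$ is uniform on $\{\pm z_j\}$ and $G\sim N(0,I_d)$ is independent of $\zeta$. Since $d/\log n\to\infty$, chi-squared tail bounds show that, with probability tending to one, all distances between the $2m$ centers are at least $\tau\sqrt d$.

For fixed centers, the Fisher information is $I_d-E\operatorname{cov}(\zeta\mid X)$. If the centers are separated as above, estimating $\zeta$ by the nearest center shows that

$$\operatorname{tr}E\operatorname{cov}(\zeta\mid X)\le2m\sup_{r\ge\tau\sqrt d}r^2e^{-r^2/8}\to0.$$

With probability $1-O(1/n)$ the $n$ observations use distinct indices $j$. After averaging over the centers, the law of the sample is therefore within $O(1/n)$ in total variation of $N(\theta,(1+\tau^2)I_d)^{\otimes n}$.

In that normal model the sample mean is minimax. So for some $\theta$, the error probability in the statement, averaged over the centers, is at least $2\Phi(-t)-o(1)$. The same bound then holds for some realization with separated centers. □
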